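\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{O_{\prec}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title[A Hamiltonian dipole gas for the Navier-Stokes equation]{The Navier-Stokes Equation as the Hydrodynamic Limit of a Hamiltonian Dipole Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
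We derive the incompressible Navier-Stokes equation from a finite dimensional stochastic Hamiltonian system of $N$ Brownian vortex dipoles with core size $\eps$. The result holds in every dimension $n\ge2$, and it includes the case where $N\eps^n$ is constant. This case is the diffusive scaling limit of one fixed microscopic system at fixed density. There the single particle is subject to an additional Landau type diffusion, and the second moment of the momenta solves a closed semilinear heat equation. We prove convergence and propagation of chaos up to the lifespan of this equation. The lifespan is finite at every finite density, and it tends to the lifespan of the Navier-Stokes solution as the density increases.
\end{abstract}

\maketitle

\section*{Introduction}
A particle description of a viscous incompressible fluid can mean three things:
\begin{enumerate}[\upshape (1)]
\item
Each particle is an entire copy of the fluid, that is, a diffeomorphism with a momentum field. The copies interact through their average. See \cite{CI08,H18,IM08}.
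\item
The particles are points, and each of them feels a diverging number of comparable weak influences. These are the mean field and moderate interaction limits of \cite{FOS20,Fon06,FHM14,GC25,JW18}.
\item
The particles are points, their law of motion and their density are fixed, and only the scales of observation change. These are hydrodynamic limits. For the Navier-Stokes equation they have been carried out for lattice gases in \cite{EMY96,QY98}.
\end{enumerate}
Hochgerner \cite{H18} proposed to obtain the equation
\begin{equation}\label{e:ns}
\partial_t u+P(u\cdot\nabla u)=\eta\Delta u,\qquad \operatorname{div}u=0
\end{equation}
on $\T^n=\R^n/\mathbb{Z}^n$ from Hamiltonian mechanics and independent random impacts alone, with neither friction nor a stress tensor. Here $P$ is the Leray projection. In his physical picture a fluid parcel is made of many particles which move with their common momentum. His model is of the first kind, and the existence of its limit is an assumption in \cite{H18}.

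We show that this picture is correct for point particles, and that it is correct in the third sense. The particles are vortex dipoles with positions $x_i$, momenta $p_i$ and Hamiltonian
\begin{equation}\label{e:H}
H_N=\frac1{2N}\sum_{i\ne j}p_i\cdot K(x_i-x_j)p_j,
\end{equation}
where $K$ is the kernel of $P$, smoothed at a scale $\eps$. The positions are perturbed by independent Brownian motions. A parcel of size $\eps$ contains about $N\eps^n$ particles, and the outcome depends on $\kappa=\lim (N\eps^n)^{-1}$:
\begin{enumerate}[\upshape (1)]
\item
If $\kappa=0$, however slow the convergence, the velocity field converges to the solution of \eqref{e:ns} for as long as that solution is smooth. The particles converge to the mean field system of \cite{CI08,H18}.
\item
If $\kappa>0$, the limit is still \eqref{e:ns}, with the same viscosity. But the gas heats up according to a closed equation, and convergence holds up to the lifespan $T_\kappa$ of that equation. The time $T_\kappa$ is finite for all non-trivial data, even if $u$ is global.
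\end{enumerate}
For $\kappa>0$ a particle has a bounded number of close neighbors. They exert a force of order $1/\eps$ on it, and no law of large numbers applies to this force at a fixed time. We remove it by two changes of the momentum variable. What remains is averaged over time windows in which the particles are almost free.

\subsubsection*{Description of contents}
Section~\ref{sec:prel} introduces the system. Section~\ref{sec:main} states the results, of which Theorem~\ref{thm:main} is the main one. Section~\ref{sec:avg} contains the averaging lemma. It is applied to density and momentum in Section~\ref{sec:fields}, and Section~\ref{sec:single} analyzes the force on one particle. Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:heat} is concerned with heating and circulation. Section~\ref{sec:comp} relates the results to the literature, and Section~\ref{sec:conc} concludes.

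\section{Preliminaries: phase space and Hamiltonian structure}\label{sec:prel}

\subsection{Notation}
Let $n\ge2$. For $x\in\T^n$ let $|x|$ be the distance to the origin. The kernel of $e^{s\Delta}$ is $g_s$. For a vector field $v$ we put $(\nabla v)_{ab}=\partial_av_b$. For a matrix valued kernel $L$ and $p,p'\in\R^n$, the scalar function $p\cdot Lp'$ is written $L[p,p']$, with gradient $\nabla L[p,p']$. We abbreviate $x_{ij}=x_i-x_j$ and
\[
w_{r,a}(x)=(|x|+r)^{-n-a}.
\]
The filtration $(\F_t)$ satisfies the usual conditions.

\subsection{The dipole kernel}
Fix a real radial Schwartz function $\chi$ on $\R^n$ with $\chi(0)=1$. Let $P_k=I-k\otimes k/|k|^2$ for $k\neq0$, let $P_0=I$, and define
\[
K(x)=\sum_{k\in2\pi\mathbb{Z}^n}\chi(\eps k)P_k\,e^{ik\cdot x},\qquad K_s=e^{s\Delta}K .
\]
The kernel $K$ is even and symmetric, and its columns are divergence free. The field $Kp$ is the velocity of a vortex dipole with impulse $p$ and core size $\eps$.

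\begin{lemma}\label{lem:kernel}
For $j\ge0$ and $s$ in a bounded interval, uniformly in $\eps\le1$,
\[
|\nabla^jK_s|\le C\,w_{\eps+\sqrt s,j},\qquad|\nabla^jg_s|\le C\,w_{\sqrt s,j}.
\]
For $j\ge1$ this holds for all $s>0$.
\end{lemma}

\begin{proof}
Split the non-zero frequencies smoothly into dyadic shells $|k|\sim\lambda\ge1$. By Poisson summation, a shell contributes at most $C_A\lambda^{n+j}(1+\lambda|x|)^{-A}(1+\lambda(\eps+\sqrt s))^{-A}$ to $|\nabla^jK_s|$, for every $A$. Sum over $\lambda$. The zero frequency matters only for $j=0$. The same argument applies to $g_s$.
\end{proof}

\subsection{The Hamiltonian particle system}
The phase space is $(\T^n\times\R^n)^N$ with the form $\sum dx_i\wedge dp_i$. We consider the stochastic Hamiltonian system, in the sense of \cite{LCO08}, with deterministic Hamiltonian \eqref{e:H} and with the components of $\sqrt{2\eta}\,p_i$ as noise Hamiltonians:
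\begin{equation}\label{e:ips}
\begin{aligned}
dx_i&=b_i\,dt+\sqrt{2\eta}\,dB_i,& b_i&=\frac1N\sum_{j\ne i}K(x_{ij})p_j,\\
dp_i&=f_i\,dt,& f_i&=-\frac1N\sum_{j\ne i}\nabla K[p_i,p_j](x_{ij}).
\end{aligned}
\end{equation}
The $B_i$ are independent standard Brownian motions in $\R^n$. The solution $Z=(x_i,p_i)_{i\le N}$ is unique and exists as long as the momenta stay bounded.

This system arises from the one in \cite{H18} as follows. The momentum field of particle $i$ is replaced by $p_i\delta_{x_i}$, the $L^2$ product is smoothed, self-interaction is omitted, and only the constant noise fields are kept. The empirical fields are
\[
\rho_N=\frac1N\sum\delta_{x_i},\quad m_N=\frac1N\sum p_i\delta_{x_i},\quad
\Theta_N=\frac1N\sum p_i\otimes p_i\,\delta_{x_i},\quad u_N=K*m_N .
\]
For a given configuration $Z$ we also write $\rho_Z,m_Z,\Theta_Z$.

\subsection{Microscopic units}\label{sec:micro}
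Suppose that $N\eps^n=1/\kappa$ is constant. Put $y_i(s)=\eps^{-1}x_i(\eps^2s)$ and $\pi_i(s)=\kappa\eps\,p_i(\eps^2s)$. Then $(y_i,\pi_i)$ is a gas of density $1/\kappa$ on a torus of side $1/\eps$. It has diffusivity $\eta$ and Hamiltonian $\frac12\sum_{i\ne j}\pi_i\cdot \mathsf K(y_{ij})\pi_j$, where $\mathsf K$ has the symbol $\chi(k)P_k$. Thus the law of motion does not depend on $N$. Lengths, times and velocities have the orders $\eps^{-1}$, $\eps^{-2}$ and $\eps$ of the incompressible diffusive scaling.

\section{The hydrodynamic limit}\label{sec:main}

\subsection{Assumptions}
\begin{enumerate}[\upshape ({A}1)]
\item
$\eps=\eps_N\le N^{-\beta}$ for some $\beta>0$, and $\kappa_N:=(N\eps^n)^{-1}\to\kappa\in[0,\infty)$.
\item
The pairs $(x_i(0),p_i(0))$ are independent of each other and of the noise, with a common law $\mu_0$. Under $\mu_0$ the position $x$ is uniform, the momentum $p$ is bounded, and $m_0(x)=\E[p|x]$ and $\Theta_0(x)=\E[p\otimes p|x]$ are smooth.
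\end{enumerate}
For example, one may take $p_i(0)=u_0(x_i(0))$ with any smooth divergence free $u_0$.

\subsection{The limit equations}
Let $u$ be the smooth solution of \eqref{e:ns} with $u(0)=Pm_0$, and let $T_*\in(0,\infty]$ be its lifespan. Let $m$ solve
\begin{equation}\label{e:m}
\partial_tm+u\cdot\nabla m+(\nabla u)m=\eta\Delta m,\qquad m(0)=m_0 .
\end{equation}
The left side maps gradients to gradients, and $(\nabla u)u$ is a gradient. So $Pm$ and $u$ solve the same linear equation, and $Pm=u$.

For symmetric matrices $A,A'$ define
\[
\Gamma(A,A')=\frac\gamma\eta\int_{S^{n-1}}\tr(P_\theta AP_\theta A')\;\theta\otimes\theta\,d\theta,
\qquad\gamma=(2\pi)^{-n}\int_{\R^n}\chi^2,
\]
where $d\theta$ is the uniform probability measure. The second moment of the momenta, which we call the \emph{temperature}, will be governed by
\begin{equation}\label{e:theta}
\partial_t\Theta+u\cdot\nabla\Theta+(\nabla u)\Theta+\Theta(\nabla u)^{\top}=\eta\Delta\Theta+\kappa\,\Gamma(\Theta,\Theta),\qquad\Theta(0)=\Theta_0 .
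\end{equation}
Let $T_\kappa\le T_*$ be the lifespan of its smooth solution. This solution is positive semidefinite (Section~\ref{sec:heat}). For $t<T_\kappa$ consider
\begin{equation}\label{e:mf}
\begin{aligned}
dx&=u(t,x)\,dt+\sqrt{2\eta}\,dB,\\
dp&=-\nabla u(t,x)\,p\,dt+\sqrt\kappa\;\Gamma\big(\Theta(t,x),p\otimes p\big)^{1/2}dB',
\end{aligned}
\end{equation}
with independent Brownian motions $B,B'$ and initial law $\mu_0$. The square root of a smooth semidefinite matrix is locally Lipschitz \cite[Section~5.2]{SV79}, and here it grows linearly in $p$. So \eqref{e:mf} is well posed. By It\^o's formula and uniqueness for linear parabolic systems, $x_t$ is uniform, $\E[p_t|x_t]=m(t,x_t)$ and $\E[p_t\otimes p_t|x_t]=\Theta(t,x_t)$. Hence \eqref{e:mf} is a McKean-Vlasov equation.

\subsection{The results}
An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-A})$ for every $A$, uniformly in any parameters.

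\begin{theorem}\label{thm:main}
Assume \textup{(A1)} and \textup{(A2)}. Let $T<T_\kappa$ and $\tau=\eps^{7/5}$.
\begin{enumerate}[\upshape (1)]
\item
With overwhelming probability the solution of \eqref{e:ips} exists on $[0,T]$, and for all $t\le T$
\begin{gather*}
\|g_\tau*(u_N-u)\|_\infty+\|g_\tau*(m_N-m)\|_\infty+\|g_\tau*(\rho_N-1)\|_\infty\le\eps^{1/15},\\
\|g_\tau*(\Theta_N-\Theta)\|_\infty\le\eps^{1/15}+C|\kappa_N-\kappa| .
\end{gather*}
\item
For every fixed $I$, the processes $(x_i,p_i)_{i\le I}$ converge in law, in the uniform topology on $[0,T]$, to $I$ independent solutions of \eqref{e:mf}.
\end{enumerate}
\end{theorem}

The exponents $7/5$ and $1/15$ are not optimized.

\begin{theorem}\label{thm:life}
\begin{enumerate}[\upshape (1)]
\item
$T_0=T_*$. For each $T<T_*$ there is $c>0$ such that $T_\kappa\ge\min(T,c/\kappa)$ for all $\kappa>0$. If $T_\kappa<T_*$, then $\|\tr\Theta(t)\|_\infty$ is unbounded as $t\uparrow T_\kappa$.
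\item
If $\kappa>0$ and $\Theta_0\not\equiv0$, then $T_\kappa<\infty$. Moreover $T_\kappa=O(1/\kappa)$ as $\kappa\to\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:hydro}
Let $u$ be a smooth solution of \eqref{e:ns} on $[0,T]$. Then $u$ is the hydrodynamic limit on $[0,T]$ of the gas in Section~\ref{sec:micro} at every sufficiently large fixed density. If $u$ is global and non-zero, then at every fixed density the limiting temperature becomes unbounded in finite time.
\end{corollary}

The corollary follows from the two theorems with $p_i(0)=u(0,x_i(0))$.

\begin{proposition}[Circulation]\label{prop:kelvin}
Let $X_t$ be the stochastic flow of the first equation in \eqref{e:mf}, and let $c_t=\nabla X_t(x_0)\,p_t$ be the momentum pulled back to time zero. Then $c_t$ is a martingale. If $\Theta_0\not\equiv0$, it is almost surely constant if and only if $\kappa=0$.
\end{proposition}

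If $\kappa=0$ and $p_0=u_0(x_0)$, then $p_t$ is the value at $x_t$ of the one-form $(X_t)_*u_0^\flat$. This is the pathwise Kelvin theorem of \cite{CI08,H18}. At finite density only its average survives.

\section{Averaging along Brownian paths}\label{sec:avg}
Throughout Sections~\ref{sec:avg}--\ref{sec:proof} we fix $T<T_\kappa$. After rescaling time and momenta we may take $\eta=1$.

\subsection{Scales and conventions}
Put
\[
h=\eps^{1/10},\qquad\sqrt{\tau_1}=h^9,\qquad\ell=h^8,\qquad\sqrt{\tau_2}=h^7,\qquad\Lambda=\eps^{-\delta}.
\]
Thus $\tau_2=\eps^{7/5}$ and $\tau_2/\eps=h^4$. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $N$. By (A1), $N^{-1}\lesssim\eps^n$.

We write $a\prec b$, or $a=\Op(b)$, if $|a|\le\Lambda^Cb$ for large $N$, with $C$ independent of $N$ and $\delta$. Since $\Lambda\ge N^{\beta\delta}$, this absorbs constants and logarithms. Only finitely many exponents $C$ occur below. We fix $\delta>0$ so small that $\Lambda^C\le h^{-1/10}$ for all of them.

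A continuous local martingale $M$ with $M_0=0$ satisfies
\begin{equation}\label{e:exp}
\mathbb P\big(\sup|M|\ge\lambda,\ \pair{M}\le v\big)\le2e^{-\lambda^2/2v}.
\end{equation}
So $\pair M\prec v$ w.o.p.\ implies $M\prec\sqrt v$ w.o.p. Next let $|\phi|\lesssim w_{r,a}(\cdot-x_0)$ with $r\ge\eps$ and $a\ge-1$. Then $\int|\phi|^2\prec r^{-n-2a}$, and Bernstein's inequality gives, w.o.p.,
\begin{equation}\label{e:init}
\pair{m_N(0)-m_0,\phi}\prec(\eps/r)^{n/2}r^{-a}.
\end{equation}
The same bound holds for $\rho_N(0)-1$ and $\Theta_N(0)-\Theta_0$.

\subsection{Regular configurations}
A configuration is \emph{$\lambda$-regular} if $\max|p_i|\le\lambda$ and every open ball of radius $\eps$ contains at most $\lambda N\eps^n$ particles. It is \emph{regular} if it is $\Lambda^2$-regular.

Let $W\ge0$ satisfy $W(y)\lesssim W(y')$ for $|y-y'|\le\eps$. Examples are translates of $w_{r,a}$ with $r\ge\eps$, and their products. Comparing $W(x_j)$ with the mean of $W$ on the $\eps$-ball around $x_j$ gives, for regular configurations,
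\begin{equation}\label{e:sum}
\frac1N\sum_jW(x_j)\prec\int W .
\end{equation}
We use this together with $\int w_{r,a}\prec r^{-a}$ for $a\ge0$. For instance, $b_i\prec1$ and $f_i\prec\eps^{-1}$.

Define
\[
E_1=\|g_{\tau_1}*(\rho_N-1)\|_\infty+\|g_{\tau_1}*(m_N-m)\|_\infty,\qquad
E_2=\|g_{\tau_2}*(\Theta_N-\Theta)\|_\infty .
\]
Let $\sigma$ be the infimum of the times $t\le T$ at which one of the conditions
\begin{equation}\label{e:stop}
Z(t)\text{ is $\Lambda$-regular},\qquad E_1(t)\le h^{2/3},\qquad E_2(t)\le1
\end{equation}
fails, and let $\sigma=T$ if there is no such time. The conditions hold at $t=0$ w.o.p., by \eqref{e:init} and Chernoff's bound. We discard the $\F_0$-measurable event on which they do not. They are closed conditions, so they hold on $[0,\sigma]$. Our goal is to show that $\sigma=T$ w.o.p.

Many estimates will be proved for fixed $(t,x_0)$, w.o.p.\ on $\{t\le\sigma\}$. They then hold w.o.p.\ simultaneously for all $x_0$ and $t\le\sigma$. Indeed, all $B_i$ are w.o.p.\ $1/3$-H\"older continuous with constant $N$. The quantities concerned are therefore H\"older continuous in $(t,x_0)$ up to $\sigma$, with constant $N^C$, and a union bound over a grid of polynomial size applies. We use this without further mention.

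\subsection{Free motion}
For $\tau\in\{\tau_1,\tau_2\}$ and $s\ge\tau$ let $Z^\tau(s)$ be the configuration
\[
x_i^\tau(s)=x_i(s-\tau)+\sqrt2\big(B_i(s)-B_i(s-\tau)\big),\qquad p_i^\tau(s)=p_i(s-\tau).
\]
The bounds on $b_i$ and $f_i$ give, for $s\le\sigma$,
\begin{equation}\label{e:free}
\eps^{-1}\max_i|x_i(s)-x_i^\tau(s)|+\max_i|p_i(s)-p_i^\tau(s)|\prec\tau/\eps\le h^4 .
\end{equation}

\begin{lemma}\label{lem:dens}
\begin{enumerate}[\upshape (1)]
\item
On $\{s-\tau\le\sigma\}$, the configuration $Z^\tau(s)$ is regular w.o.p.
\item
W.o.p., at all times $t\le\sigma$, every $\eps$-ball contains at most $\Lambda^{1/2}N\eps^n$ particles.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\F_{s-\tau}$, the number of points $x_i^\tau(s)$ in a fixed ball of radius $3\eps$ is a sum of independent Bernoulli variables. Its mean is $\lesssim N\eps^n\|g_\tau*\rho_N(s-\tau)\|_\infty\lesssim N\eps^n$ by \eqref{e:stop}. By Chernoff's bound it exceeds $\Lambda^{1/3}N\eps^n$ with probability at most $\exp(-c\Lambda^{1/3}N\eps^n)$, and $N\eps^n\gtrsim1$. A union bound over $O(\eps^{-n})$ centers gives (1). With \eqref{e:free} it gives (2) for $t\ge\tau_1$. For $t<\tau_1$ compare instead with the independent uniform points $x_i(0)+\sqrt2B_i(t)$.
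\end{proof}

\begin{definition}
An \emph{observable of size $L\gtrsim1$} is a locally Lipschitz function $F$ of the configuration such that $|F|\le N^C$ whenever $\max|p_i|\le\Lambda$, and such that, on regular configurations,
\[
|F|+\sum_j\big(\eps|\nabla_{x_j}F|+|\nabla_{p_j}F|\big)\prec L .
\]
Its \emph{$\tau$-average} is $\bar F(Z)=\E\,F\big((x_i+\sqrt2B_i(\tau),p_i)_i\big)$.
\end{definition}

\begin{lemma}[Averaging]\label{lem:avg}
Let $\tau\in\{\tau_1,\tau_2\}$, and let $F_s$, $0\le s\le t$, be deterministic observables of size $L_s$. Then, w.o.p.\ on $\{t\le\sigma\}$,
\[
\int_0^tF_s(Z(s))\,ds-\int_{\tau\wedge t}^t\bar F_s(Z(s-\tau))\,ds\prec\sqrt\tau\,\|L\|_{L^2(0,t)}+h^4\|L\|_{L^1(0,t)} .
\]
\end{lemma}

\begin{proof}
The interval $[0,\tau\wedge t]$ contributes $\Op(\sqrt\tau\|L\|_{L^2})$. By \eqref{e:free} the segment from $Z(s)$ to $Z^\tau(s)$ consists of regular configurations. So replacing $Z(s)$ by $Z^\tau(s)$ costs $\Op(h^4\|L\|_{L^1})$. It remains to estimate the integral over $[\tau,t]$ of
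\[
D(s)=1_{\{s-\tau\le\sigma\}}\big(F_s(Z^\tau(s))-\bar F_s(Z(s-\tau))\big).
\]
This variable is $\F_s$-measurable and $\E[D(s)|\F_{s-\tau}]=0$. By Lemma~\ref{lem:dens}(1), $\|D(s)\|_{L^q(\mathbb P)}\le C_q\Lambda^CL_s$ for every $q\geq2$. For fixed $r\in[0,\tau)$ the variables $D(r+k\tau)$, $k\ge1$, are martingale differences. The inequalities of Burkholder, Minkowski and Cauchy-Schwarz give
\[
\Big\|\int_\tau^tD\,ds\Big\|_{L^q(\mathbb P)}\le C_q\Lambda^C\int_0^\tau\Big(\sum_kL_{r+k\tau}^2\Big)^{1/2}dr\le C_q\Lambda^C\sqrt\tau\,\|L\|_{L^2}.
\]
Now apply Markov's inequality, at the cost of one more factor $\Lambda$.
\end{proof}

\section{Density and momentum}\label{sec:fields}

\subsection{The fluctuation field}
For a smooth vector field $\phi$ put
\begin{align*}
\mathcal N_\phi(x,y)[p,p']=\tfrac12\Big(&(K(x-y)p')\cdot\nabla\phi(x)p+(K(x-y)p)\cdot\nabla\phi(y)p'\\
&-(\phi(x)-\phi(y))\cdot\nabla K[p,p'](x-y)\Big),
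\end{align*}
and let $F_\phi=N^{-2}\sum_{i\ne j}\mathcal N_\phi(x_i,x_j)[p_i,p_j]$. Since $\nabla K$ is odd, It\^o's formula reads
\[
d\pair{m_N,\phi}=\big(\pair{m_N,\Delta\phi}+F_\phi(Z)\big)dt+\frac{\sqrt2}N\sum_i(\nabla\phi(x_i)p_i)\cdot dB_i .
\]
For fixed $t$ write $\phi_s=e^{(t-s)\Delta}\phi$. Define the distribution $z(t)$ by
\begin{equation}\label{e:z}
\pair{z(t),\phi}=\pair{m_N(0)-m_0,\phi_0}+\frac{\sqrt2}N\sum_i\int_0^t(\nabla\phi_s(x_i)p_i)\cdot dB_i .
\end{equation}
Then
\begin{equation}\label{e:mild}
\pair{m_N(t)-z(t),\phi}=\pair{m_0,\phi_0}+\int_0^tF_{\phi_s}(Z(s))\,ds .
\end{equation}
In particular, $z$ inherits the H\"older continuity of the paths.

We say that $\phi$ has \emph{type $(r,a)$}, with $\eps\le r\le1$, if for some $x_0$
\[
|\nabla^je^{s\Delta}\phi|\lesssim w_{r+\sqrt s,\,a+j}(\cdot-x_0),\qquad0\le s\le T,\quad j=0,1,2 .
\]

\begin{lemma}\label{lem:z}
Let $\phi$ have type $(r,a)$ with $a\ge-1$. Then $\pair{z(t),\phi}\prec(\eps/r)^{n/2}r^{-a}$, w.o.p.\ on $\{t\le\sigma\}$.
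\end{lemma}

\begin{proof}
The first term of \eqref{e:z} is covered by \eqref{e:init}. By \eqref{e:sum}, and since $n+2a\ge0$, the quadratic variation of the second is
\[
\prec N^{-1}\int_0^t(r+\sqrt s)^{-n-2a-2}ds\prec\eps^nr^{-n-2a}.\qedhere
\]
\end{proof}

\subsection{The nonlinear term}
Let $K^\flat=K_{\ell^2}$.

\begin{proposition}\label{prop:fields}
W.o.p., for all $t\le\sigma$,
\[
E_1(t)\prec h,\qquad\big\|\nabla K^\flat*(m_N-z)-\nabla u\big\|_\infty\prec h .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: averaging.}
Let $\phi$ have type $(r,a)$ with $a\ge0$, and put $W=w_{r,a+1}(\cdot-x_0)$. Then
\[
|\phi(x)-\phi(y)|\lesssim|x-y|\,(W(x)+W(y)).
\]
This follows from the mean value theorem if $2|x-y|$ is smaller than $|x-x_0|+r$ or $|y-x_0|+r$, and from the bound on $\phi$ otherwise. Hence
\begin{equation}\label{e:N}
|\mathcal N_\phi|+\eps|\nabla_{x,y}\mathcal N_\phi|\lesssim(W(x)+W(y))\,w_{\eps,0}(x-y).
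\end{equation}
So $F_\phi$ has size $r^{-a-1}$. The symmetric form
\[
\B_\phi(v,v')=\iint\mathcal N_\phi(x,y)[v(x),v'(y)]\,dx\,dy
\]
satisfies
\begin{equation}\label{e:B}
\B_\phi(v,v')\prec r^{-a-1}\|v\|_\infty\|v'\|_\infty,\qquad
\B_\phi(v,v)=\int (K*v)\cdot(\nabla\phi)v-\phi\cdot(\nabla K*v)v .
\end{equation}
Let $g=g_{\tau_1}$. The $\tau_1$-average of $F_\phi$ equals $\B_\phi(g*m_Z,g*m_Z)$ minus the terms with $i=j$. By \eqref{e:N} these terms are
\[
\prec N^{-1}\|g\|_\infty\int W\,(g*\rho_Z)\prec h^2r^{-a-1}.
\]
Let $e=g*(m_N-m)$. Then $g*m_N(s-\tau_1)=m(s)+e(s-\tau_1)+O(\tau_1)$, and $\|e\|_\infty\le h^{2/3}$ up to $\sigma$. Therefore
\[
\bar F_\phi(Z(s-\tau_1))=\B_\phi(m(s),m(s))+2\B_\phi(m(s),e(s-\tau_1))+\Op(h^{4/3}r^{-a-1}).
\]
On the other hand, $K*m=u+O(\eps^2)$ in $C^1$. So \eqref{e:m} and \eqref{e:B} give
\[
\partial_t\pair{m,\phi}=\pair{m,\Delta\phi}+\B_\phi(m,m)+\Op(\eps^2r^{-a-1}).
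\]

We apply this to $\phi_s$ in \eqref{e:mild}, and we use Lemma~\ref{lem:avg} with $L_s=(r+\sqrt{t-s})^{-a-1}$. In both cases $(r,a)=(\sqrt{\tau_1},0)$ and $(r,a)=(\ell,1)$ we have $\|L\|_{L^1}\prec1$ and $\sqrt{\tau_1}\|L\|_{L^2}\prec h$. In these cases we obtain
\begin{equation}\label{e:key}
\pair{(m_N-m-z)(t),\phi}=2\int_{\tau_1\wedge t}^t\B_{\phi_s}\big(m(s),e(s-\tau_1)\big)\,ds+\Op(h).
\end{equation}

\emph{Step 2: momentum.}
Take for $\phi$ a constant unit vector times $g(\cdot-x_0)$. This has type $(\sqrt{\tau_1},0)$, and $\pair{z,\phi}\prec h$ by Lemma~\ref{lem:z}. Polarize the second formula in \eqref{e:B}, and integrate by parts in the term containing $\nabla K*e$. This gives
\[
2\B_{\phi_s}(m,e)=\int\phi_s\cdot U_0+\nabla\phi_s:U_1,
\]
where $U_0$ and $U_1$ are linear in $e$ and $K*e$ with bounded coefficients. Convolution with $K$ is $P$ composed with a mollifier, so it is bounded on $L^{2n}$ uniformly in $\eps$. Thus $\|U_0\|_{2n}+\|U_1\|_{2n}\lesssim\|e\|_{2n}$. After the substitution $s\mapsto s+\tau_1$, the heat kernel estimates turn \eqref{e:key} into
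\begin{align*}
\|e(t)\|_{2n}&\le\Lambda^Ch+C\int_0^t(t-s)^{-1/2}\|e(s)\|_{2n}\,ds,\\
\|e(t)\|_{\infty}&\le\Lambda^Ch+C\int_0^t(t-s)^{-3/4}\|e(s)\|_{2n}\,ds .
\end{align*}
The constants in front of the integrals do not depend on $N$. Gronwall's lemma for weakly singular kernels gives $\|e\|_{2n}\prec h$, and then $\|e\|_\infty\prec h$.

\emph{Step 3: density.}
Let $\phi=g(\cdot-x_0)$. In the mild equation for $\pair{\rho_N-1,\phi}$, the initial term and the martingale are $\Op(h)$, as in Lemma~\ref{lem:z}. The drift is the observable $N^{-2}\sum_{i\ne j}\nabla\phi_s(x_i)\cdot K(x_{ij})p_j$, of size $L_s=(\tau_1+t-s)^{-1/2}$. As in Step~1, its average is
\[
\int\nabla\phi_s\cdot(K*g*m_Z)\,(g*\rho_Z)+\Op(h^2L_s).
\]
At $Z=Z(s-\tau_1)$ the field $K*g*m_Z$ equals $u+\Op(h)$, so it is bounded. It is also divergence free, so we may replace $g*\rho_Z$ by $g*\rho_Z-1$. Lemma~\ref{lem:avg} and Gronwall's lemma in $L^\infty$ give $\|g*(\rho_N-1)\|_\infty\prec h$.

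\emph{Step 4: strain.}
The components of $\nabla K^\flat(x_0-\cdot)$ have type $(\ell,1)$. For these test functions the right side of \eqref{e:key} is $\Op(h)$, by \eqref{e:B} and Step~2. Finally, $\nabla K^\flat*m=\nabla u+O(\ell^2)$.
\end{proof}

\section{The force on a single particle}\label{sec:single}

\subsection{Close encounters}
Define $G=\frac12\int_0^{\ell^2}K_s\,ds$. This kernel is even, symmetric and divergence free, and $2\Delta G=K^\flat-K$. Lemma~\ref{lem:kernel} gives
\begin{equation}\label{e:G}
\|G\|_{1}\prec\ell^2,\quad|\nabla G|\lesssim\min(w_{\eps,-1},\ell w_{\eps,0}),\quad|\nabla^2G|\lesssim w_{\eps,0},\quad|\nabla^3G|\lesssim w_{\eps,1}.
\end{equation}
Here $\ell w_{\eps,0}$ is the geometric mean of the two immediate bounds $w_{\eps,-1}$ and $\ell^2w_{\eps,1}$ for $\nabla G$. Put
\[
q_i=p_i-\frac1N\sum_{j\ne i}\nabla G[p_i,p_j](x_{ij}).
\]
Then $q_i-p_i\prec\ell$ on regular configurations.

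The martingale part of $x_{ij}$ has generator $2\Delta$. So the It\^o correction in $dq_i$ replaces $K$ by $K^\flat$ in the force. Since $\nabla K^\flat(0)=0$, we obtain
\begin{equation}\label{e:dq}
dq_i=\big(-(\nabla K^\flat*m_N)(x_i)\,p_i+Y_i\big)dt+\sum_jS_{ij}\,dB_j .
\end{equation}
With $D_{ij}=\nabla^2G[p_i,p_j](x_{ij})$, the coefficients are
\begin{gather*}
Y_i=-\frac1N\sum_{j\ne i}\Big(D_{ij}(b_i-b_j)+\nabla G[f_i,p_j](x_{ij})+\nabla G[p_i,f_j](x_{ij})\Big),\\
S_{ij}=\frac{\sqrt2}ND_{ij}\quad(j\ne i),\qquad S_{ii}=-\sum_{j\ne i}S_{ij}.
\end{gather*}
Let $A_i=\sum_jS_{ij}S_{ij}^\top$. By \eqref{e:sum} and \eqref{e:G}, the observables $b_i$, $S_{ii}$ and $A_i$ have size $1$. The observable $Y_i$ has size $\ell/\eps=h^{-2}$.

Let $F$ be one of these four observables. Denote by $F^*(y;Z)$ its expectation when $x_i$ is replaced by $y$, and every other $x_j$ by $x_j+\sqrt2B_j(\tau_2)$. From now on $g=g_{\tau_2}$. For a function $a(x_i,p_i)$, the $\tau_2$-average of $aF$ is
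\begin{equation}\label{e:star}
\int g(y-x_i)\,a(y,p_i)\,F^*(y;Z)\,dy .
\end{equation}

\begin{lemma}\label{lem:star}
For regular $Z$, uniformly in $y$,
\begin{gather*}
b_i^*=(K*g*m_Z)(y)+\Op(h),\qquad Y_i^*\prec h,\qquad S_{ii}^*\prec h,\\
A_i^*=\kappa_N\,\Gamma\big((g*\Theta_Z)(y),\,p_i\otimes p_i\big)+\Op(h).
\end{gather*}
\end{lemma}

\begin{proof}
Let $R=\sqrt{\tau_2}$ and $g^j=g(\cdot-x_j)$. By Lemma~\ref{lem:kernel} and \eqref{e:sum},
\begin{equation}\label{e:gj}
\frac1N\sum_j\big(|\nabla^kg^j|+|\nabla^kK*g^j|\big)\prec R^{-k},\qquad k=0,1,2 .
\end{equation}
A single summand with $k=0$ is $\lesssim N^{-1}R^{-n}\lesssim h^6$. This proves the formula for $b_i^*$. Moving both derivatives from $G$ to $g^j$ gives $S_{ii}^*\prec\|G\|_1R^{-2}\prec h^2$.

Insert the definitions of the $b_j$, $f_j$ and $S_{ij}$. Then $Y_i$ and $A_i$ become $N^{-2}$ times sums of terms involving either three distinct particles $i,j,l$ or two particles $i,j$.

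\emph{Three particles.}
Up to factors of momenta, the expectation of such a term in $Y_i$ is one of
\[
(\nabla^aG*g^j)(y)\,(\nabla^{2-a}K*g^l)(y),\qquad\big(\nabla^aG*(g^j\,\nabla^{2-a}K*g^l)\big)(y),\qquad a=1,2 .
\]
The first form occurs if $l$ interacts with $i$, the second if it interacts with $j$. Move the derivatives off $G$, take absolute values, and sum over $j$ and $l$ with \eqref{e:gj}. The result is $\prec\|G\|_1R^{-2}\prec h^2$. The corresponding terms in $A_i$ are products $(\nabla^2G*g^j)(\nabla^2G*g^l)$, and they contribute $\Op(h^4)$.

\emph{Two particles.}
These terms add up to $N^{-2}\sum_{j\ne i}W_j(x_{ij})$, where $W_j$ depends on $p=p_i$ and $p'=p_j$. By \eqref{e:G}, $|W_j(r)|\prec(|r|+\eps)^{-2n}$. The expectation is $N^{-2}\sum_{j\neq i}\int W_j(r)g^j(y-r)\,dr$. By \eqref{e:gj}, replacing $g^j(y-r)$ by $g^j(y)$ costs
\[
\prec N^{-1}R^{-1}\int(|r|+\eps)^{1-2n}dr\lesssim\eps/R=h^3 .
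\]
It remains to compute $\int W_j$. For $Y_i$ we have
\[
W_j=-\nabla^2G[p,p']\,K(p'-p)+\nabla G\big[\nabla K[p,p'],p'\big]-\nabla G\big[p,\nabla K[p,p']\big].
\]
Each term integrates to zero after one integration by parts. For the first term this is because $K$ is divergence free, and for the other two because $G$ is. Hence $Y_i^*\prec h$.

For $A_i$ we have $W_j=4(\nabla^2G[p,p'])^2$. For $k\neq0$ the symbol of $G$ is $\chi(\eps k)(1-e^{-\ell^2|k|^2})P_k/(2|k|^2)$. By Parseval's identity,
\[
\frac1N\int W_j=\kappa_N\,\eps^n\sum_{k\ne0}\chi(\eps k)^2\big(1-e^{-\ell^2|k|^2}\big)^2(p\cdot P_kp')^2\,\frac{k\otimes k}{|k|^2}.
\]
Dropping the exponential costs $\Op((\eps/\ell)^n)$. What is left is a Riemann sum of mesh $2\pi\eps$ for $\kappa_N\Gamma(p'\otimes p',p\otimes p)$, with error $\Op(h)$. Multiply by $g^j(y)/N$ and sum over $j$.
\end{proof}

\subsection{Intermediate scales}
By Proposition~\ref{prop:fields}, the strain in \eqref{e:dq} equals $\nabla u+V+\Op(h)$ with $V=\nabla K^\flat*z$. The field $V$ need not be bounded, so we remove it as well. Let
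\[
J=\frac12\int_{\ell^2}^\infty\nabla K_s\,ds,\qquad\Psi=J*z,\qquad\tilde q_i=\big(I-\Psi(t,x_i)\big)q_i .
\]
Thus $\Psi$ is a matrix field with $2\Delta\Psi=-V$. By Lemma~\ref{lem:kernel}, the kernels $J$, $\nabla J$ and $\nabla K^\flat$ have types $(\ell,-1)$, $(\ell,0)$ and $(\ell,1)$. Lemma~\ref{lem:z} gives, w.o.p.\ and uniformly up to $\sigma$,
\begin{equation}\label{e:Psi}
\Psi\prec\ell h^2,\qquad\nabla\Psi\prec h^2,\qquad V\prec h^2/\ell .
\end{equation}

\begin{proposition}\label{prop:q}
W.o.p., for all $i$ and $t\le\sigma$, we have $\tilde q_i-p_i\prec\ell$ and
\[
d\tilde q_i=\big(-\nabla u(t,x_i)\,p_i+Y_i+\Op(h)\big)dt+\sum_j\tilde S_{ij}\,dB_j,
\]
where
\begin{equation}\label{e:St}
\sum_j|\tilde S_{ij}-S_{ij}|^2\prec h^4,\qquad\tilde S_{ij}\prec N^{-1}w_{\eps,0}(x_{ij})\quad(j\ne i).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:z}, the smooth field $\Psi$ solves
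\[
d\Psi(t,x)=\Delta\Psi\,dt-\frac{\sqrt2}N\sum_j(dB_j\cdot\nabla)J(x-x_j)\,p_j .
\]
We evaluate it along $x_i$ with the It\^o-Wentzell formula. The covariation term is a multiple of $\Delta J(0)p_i$, which vanishes because $J$ is odd. The Laplacian of the field and that of the particle add up. Thus
\[
d\Psi(t,x_i)=(-V+b_i\cdot\nabla\Psi)\,dt+\sum_j\Sigma_{ij}\,dB_j,\qquad\Sigma_{ij}\prec h^2\delta_{ij}+N^{-1}w_{\ell,0}(x_{ij}).
\]
In particular $\sum_j|\Sigma_{ij}|^2\prec h^4+N^{-1}\ell^{-n}\prec h^4$. Together with \eqref{e:Psi} and $\sum_j|S_{ij}|^2\prec1$, this proves \eqref{e:St}. It also shows that the covariation of $\Psi(t,x_i)$ and $q_i$ has density $\Op(h^2)$.

By the product rule, the drift of $\tilde q_i$ is
\[
-(\nabla u)p_i+Y_i+V(q_i-p_i)+\Psi\big((\nabla u+V)p_i-Y_i\big)-(b_i\cdot\nabla\Psi)q_i+\Op(h).
\]
By \eqref{e:Psi}, the third, fourth and fifth terms are $\Op(h^2)$.
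\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
All bounds in the next two subsections hold w.o.p.\ and up to time $\sigma$.

\subsection{Temperature}
Fix $(t,x_0)$. Let $\phi_s=g_{\tau_2+t-s}(\cdot-x_0)$ and $r_s=(\tau_2+t-s)^{1/2}$, and write $v\odot v'=\frac12(v\otimes v'+v'\otimes v)$. We apply It\^o's formula to
\[
\frac1N\sum_i\phi_s(x_i)\,\tilde q_i\otimes\tilde q_i=\pair{\Theta_N(s),\phi_s}+\Op(\ell).
\]

By \eqref{e:St} and \eqref{e:sum}, the array $(|\tilde S_{ij}|)$ has row and column sums $\prec1$. By Schur's test its operator norm is $\prec1$. So the martingale part has quadratic variation
\[
\prec N^{-2}\int_0^t\sum_j\big(|\nabla\phi_s|^2+\phi_s^2\big)(x_j)\,ds\prec N^{-1}\tau_2^{-n/2}\lesssim h^6 .
\]
By Proposition~\ref{prop:q} the drift is $F_s(Z(s))+\Op(h/r_s)$, where
\begin{align*}
F_s=\frac1N\sum_i\Big(&(b_i\cdot\nabla\phi_s)\,p_i\otimes p_i+2\phi_s\,p_i\odot\big(Y_i-(\nabla u)p_i\big)\\
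&+\phi_sA_i+2\sqrt2\,p_i\odot S_{ii}\nabla\phi_s\Big).
\end{align*}
Here $\phi_s$ and $\nabla u$ are evaluated at $x_i$. This observable has size $h^{-2}/r_s$. So Lemma~\ref{lem:avg} with $\tau=\tau_2$ applies, with error $\Op(h^2)$.

Put $\Theta'=g*\Theta_N(s-\tau_2)$. By Proposition~\ref{prop:fields} and $\|K\|_1\prec1$,
\begin{equation}\label{e:uN}
K*g*m_N(s-\tau_2)=u(s)+\Op(h).
\end{equation}
Hence \eqref{e:star} and Lemma~\ref{lem:star} give
\begin{align*}
\bar F_s(Z(s-\tau_2))=\int\Big(&(u\cdot\nabla\phi_s)\Theta'-\phi_s\big((\nabla u)\Theta'+\Theta'(\nabla u)^\top\big)\\
&+\kappa_N\phi_s\Gamma(\Theta',\Theta')\Big)dy+\Op(h/r_s).
\end{align*}
With $\Theta(s)$ and $\kappa$ in place of $\Theta'$ and $\kappa_N$, the integral is the one in the mild form of \eqref{e:theta}. Moreover $\|\Theta'-\Theta(s)\|_\infty\le E_2(s-\tau_2)+C\tau_2$, and $E_2\le1$. Subtracting the two equations and using \eqref{e:init}, we find
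\[
E_2(t)\le\Lambda^Ch+C|\kappa_N-\kappa|+C\int_0^t(t-s)^{-1/2}E_2(s)\,ds .
\]
Therefore
\begin{equation}\label{e:E2}
E_2(t)\le\Lambda^Ch+C|\kappa_N-\kappa| .
\end{equation}

\subsection{The largest momentum}
Let $\Phi(p)=\log(1+|p|^2)$. By Proposition~\ref{prop:q},
\begin{align*}
d\Phi(\tilde q_i)&=\Big(\nabla\Phi(p_i)\cdot\big(Y_i-(\nabla u)p_i\big)+\tfrac12\nabla^2\Phi(p_i):A_i+\Op(h)\Big)dt+dM_i,\\
d\pair{M_i}&=\big(\nabla\Phi(p_i)\cdot A_i\nabla\Phi(p_i)+\Op(h)\big)dt,
\end{align*}
with a local martingale $M_i$. The leading terms on both right sides are observables of size $h^{-2}$.

We have $|\nabla^k\Phi(p)|\lesssim(1+|p|)^{-k}$ for $k=1,2$. By Lemma~\ref{lem:star} and $E_2\le1$, we also have $|A_i^*|\lesssim1+|p_i|^2$ and $Y_i^*\prec h$. So both $\tau_2$-averages are bounded by a constant, with no power of $\Lambda$. Lemma~\ref{lem:avg} yields
\begin{equation}\label{e:log}
\Phi(\tilde q_i(t))\le C+M_i(t),\qquad\pair{M_i}_t\le C .
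\end{equation}
Take $\lambda=\frac12\log\Lambda\ge\frac12\beta\delta\log N$ in \eqref{e:exp}. The resulting probability is at most $2\exp(-c\log^2N)$. A union bound over $i$ gives
\begin{equation}\label{e:pmax}
\max_i\sup_{t\le\sigma}|p_i(t)|\le\Lambda^{1/2}.
\end{equation}

\subsection{End of the proof}
Ad (1). By Lemma~\ref{lem:dens}(2) and \eqref{e:pmax}, the configuration $Z(\sigma)$ is w.o.p.\ $\Lambda^{1/2}$-regular. By Proposition~\ref{prop:fields} and \eqref{e:E2}, also $E_1(\sigma)\le h^{9/10}$ and $E_2(\sigma)\le\frac12$ for large $N$. By continuity of the paths, the conditions \eqref{e:stop} then persist beyond $\sigma$. So $\sigma=T$ w.o.p.

The stated bounds follow from Proposition~\ref{prop:fields}, \eqref{e:E2} and $\|K\|_1\prec1$. Here we use that $g_{\tau_2}=g_{\tau_2-\tau_1}*g_{\tau_1}$ and $h^{2/3}=\eps^{1/15}$.

Ad (2). Lift the positions to $\R^n$ and consider $\zeta_N=(x_i,\tilde q_i)_{i\le I}$, stopped at $\sigma$. By \eqref{e:log} and \eqref{e:exp}, the variables $\sup_{t\le\sigma}|p_i(t)|$ are tight. Apply Lemma~\ref{lem:avg}, with $\tau=\tau_2$, to the observables
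\[
b_i-u(s,x_i),\qquad Y_i,\qquad S_{ii},\qquad A_i-\kappa\Gamma(\Theta(s,x_i),p_i\otimes p_i).
\]
By Lemma~\ref{lem:star}, \eqref{e:uN} and \eqref{e:E2}, their averages are $\Op(h)+O(|\kappa_N-\kappa|\,|p_i|^2)$. Hence their time integrals tend to zero, uniformly on $[0,T]$ and in probability.

Now let $i\ne i'$. By \eqref{e:St} and $w_{\eps,0}*w_{\eps,0}\prec w_{\eps,0}$, the covariations of $\tilde q_i$ with $\tilde q_{i'}$ and with $x_{i'}$ have densities $\prec N^{-1}w_{\eps,0}(x_{ii'})$. This majorant is an observable of size $1$ whose average is $\prec N^{-1}\tau_2^{-n/2}$. So these covariations also tend to zero.

Let $\mathsf b$ and $\mathsf a$ be the drift and diffusion matrix of $I$ independent copies of \eqref{e:mf}. By Proposition~\ref{prop:q} and the above, the finite variation part and the covariation of $\zeta_N$ differ from $\int\mathsf b(s,\zeta_N)ds$ and $\int\mathsf a(s,\zeta_N)ds$ by terms which vanish uniformly in probability. The coefficients are continuous, the martingale problem is well posed, and the initial laws converge. For continuous semimartingales these conditions imply convergence in law \cite[Chapter~7, Theorem~4.1]{EK86}. Since $\tilde q_i-p_i\prec\ell$, the proof is complete. \qed

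\section{Heating and circulation}\label{sec:heat}
For a symmetric matrix $A$ we have $\tr(P_\theta AP_\theta A)=|P_\theta AP_\theta|^2$, so $\Gamma(A,A)\ge0$. If $A\ge0$ and $A\ne0$, then $P_\theta AP_\theta\ne0$ for almost every $\theta$. By homogeneity and compactness there is $c>0$ with
\begin{equation}\label{e:coer}
\Gamma(A,A)\ge c\,(\tr A)^2I\qquad\text{for all }A\ge0 .
\end{equation}
By the Feynman-Kac formula, the linear part of \eqref{e:theta} propagates a matrix field by averaging congruent copies of its values. It therefore preserves semidefiniteness and definiteness. Duhamel's formula now shows that $\Theta\ge0$.

\begin{proof}[Proof of Theorem~\ref{thm:life}]
Ad (1). Equation \eqref{e:theta} is semilinear parabolic. Its solution continues within $[0,T_*)$ as long as it is bounded, and $\tr\Theta$ controls $\Theta$. On $[0,T]$, the maximum principle bounds $\|\tr\Theta\|_\infty$ by the solution of $y'=Cy+C\kappa y^2$. All assertions follow.

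Ad (2). By the strong maximum principle, $\tr\Theta>0$ for $t>0$. By \eqref{e:coer} and Duhamel's formula, $\Theta$ is then positive definite for $t>0$. Let $\psi(A)=(\det A)^{1/n}$ and $D(t)=\int\psi(\Theta)\,dx$.

Since $\operatorname{div}u=0$, the transport and stretching terms do not change $D$. Since $\psi$ is concave, the Laplacian does not decrease it. Concavity and homogeneity also give
\[
\psi'(\Theta)\,\Gamma(\Theta,\Theta)\ge\psi\big(\Gamma(\Theta,\Theta)\big)\ge c\,(\tr\Theta)^2\ge c\,\psi(\Theta)^2 .
\]
Hence $D'\ge c\kappa D^2$, and $T_\kappa\le t+(c\kappa D(t))^{-1}$ for every $t\in(0,T_\kappa)$.

Finally, fix $T<T_*$. The function $y=\int\tr\Theta$ satisfies $y'\ge-Cy+c\kappa y^2$ on $[0,T]\cap[0,T_\kappa)$, and $y(0)>0$. This gives $T_\kappa=O(1/\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kelvin}]
Since $d\nabla X_t=\nabla X_t\,\nabla u\,dt$, we have
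\[
dc_t=\sqrt\kappa\;\nabla X_t\,\Gamma(\Theta,p\otimes p)^{1/2}\,dB'.
\]
The matrix $\nabla X_t$ and its inverse are bounded on $[0,T]$ for $T<T_\kappa$. So $c_t$ is a martingale, and $\E|c_t-c_0|^2$ is comparable to $\kappa\int_0^t\!\int\tr\Gamma(\Theta,\Theta)\,dx\,ds$. By \eqref{e:coer} the integral is positive.
\end{proof}

\section{Comparison with other approaches}\label{sec:comp}

\subsection{Systems of diffeomorphisms \cite{CI08,H18,IM08}}
Constantin and Iyer \cite{CI08} represent $u$ as the expectation of a one-form transported by a stochastic flow. Iyer and Mattingly \cite{IM08} replace the expectation by an average over $N$ flows. They prove convergence in two dimensions, and in three under a priori bounds. Hochgerner \cite{H18} gives such systems a Hamiltonian structure and allows non-constant noise fields, which we have not included.

In these models each particle is infinite dimensional, and the spacing of the particles plays no role. The papers \cite{H18,IM08} observe that the particle system does not dissipate energy as the limit does. For point particles, Equation~\eqref{e:theta} is the macroscopic law for the growth of the momenta.

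\subsection{Impulse methods \cite{But93,Cor96,SC96}}
The variable $m$ in \eqref{e:m} is due to Kuz'min \cite{Kuz83} and Oseledets \cite{Ose89}. Dipole Hamiltonians such as \eqref{e:H} go back to Roberts \cite{Rob72} and Buttke \cite{But93}, and $m_N$ is the singular momentum map of Holm and Marsden \cite{HM05}. The corresponding numerical methods are studied by Cortez \cite{Cor96} and by Summers and Chorin \cite{SC96}. Cortez also identifies an error that grows in time. Thus the Hamiltonian is classical. Theorem~\ref{thm:main} proves convergence of its random walk version with cores as small as the particle spacing.

\subsection{Mean field and moderate limits \cite{Fon06,FHM14,GC25,JW18}}
For planar point vortices, propagation of chaos is known without any cut-off \cite{FHM14,JW18}. There the particle strengths are constant and the kernel is integrable. In three dimensions, Fontbona \cite{Fon06} derives the vorticity equation locally in time with a slowly removed cut-off. Giovagnini and Crisan \cite{GC25} reach the Navier-Stokes-$\alpha$ model with a mollification scale $N^{-\beta}$, for a range of $\beta$ below $1/3$.

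Moderate interactions were introduced by Oelschl\"ager \cite{Oel85}. Our use of the mild formulation in Section~\ref{sec:fields} follows the semigroup approach of \cite{FOS20}. The differences are that our force kernel has the non-integrable order $|x|^{-n-1}$, and that we reach the endpoint $\eps\sim N^{-1/n}$, at which a new term appears.

\subsection{Hydrodynamic limits \cite{EMY96,OVY93,QY98,Var91}}
Varadhan \cite{Var91} treats reversible interacting Brownian motions at fixed density. Olla, Varadhan and Yau \cite{OVY93} derive the Euler equations from a Hamiltonian system with noise. The incompressible Navier-Stokes equation is derived from lattice gases in \cite{EMY96,QY98}. Deng, Hani and Ma \cite{DHM25} derive it from hard spheres by way of the Boltzmann equation, and hence at vanishing density. We know of no earlier derivation from a stochastic Hamiltonian system at fixed density.

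Our gas differs from a molecular one in three respects. Incompressibility is encoded in the long range tail of $K$. The viscosity is the diffusivity of the noise. And the microscopic momenta are of order $\eps$, so the gas is cold and no Gibbs measure enters.

\subsection{Kinetic corrections \cite{BLB26,DLB25,DSR21}}
The diffusion in \eqref{e:mf} is an analogue of the Landau and Lenard-Balescu corrections to mean field theory. Rigorous results on these cover short times \cite{DSR21}, a toy model \cite{DLB25}, and a tagged particle in a free gas \cite{BLB26}. In our setting the Brownian motion supplies the decorrelation, which is what makes the nonlinear equation accessible on its whole lifespan.

The variables $q_i$ and $\tilde q_i$ are correctors in the sense of the perturbed test function method \cite{PSV77}. The growth of a vector under white-in-time strain is Kazantsev's mechanism \cite{Kaz68}. Here the strain is produced by the growing vectors themselves, and this turns exponential growth into blow-up.

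\section{Conclusions}\label{sec:conc}
The Hamiltonian description of viscosity proposed in \cite{H18} can be realized with finitely many degrees of freedom. The system \eqref{e:ips} has the following properties:
\begin{itemize}
\item
Its velocity field converges to the Navier-Stokes solution in every dimension $n\ge2$ and for large data. A diverging number of particles per parcel is not needed. A large fixed number suffices on any compact interval of smoothness (Corollary~\ref{cor:hydro}).
\item
Chaos propagates. The limit is the Kelvin preserving mean field system if $N\eps^n\to\infty$, and the Landau type system \eqref{e:mf} at finite density (Theorem~\ref{thm:main} and Proposition~\ref{prop:kelvin}).
\item
At finite density, close encounters heat the gas without affecting the limiting velocity. For a global non-zero flow, the temperature becomes unbounded in finite time (Theorem~\ref{thm:life}).
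\end{itemize}
We make no assertion about times beyond $T_\kappa$. In particular, it remains open whether \eqref{e:ips} explodes near $T_\kappa$ for large $N$, and whether its momentum field still follows \eqref{e:ns} afterwards.

\end{document}
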